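\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\du}{\mathfrak u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Global solutions for 1D cubic defocusing dispersive equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru proved that one dimensional Schr\"odinger flows with a general defocusing cubic nonlinearity have global solutions for $L^2$ data which is \emph{small} but \emph{not localized}, and that these solutions obey global $L^6$ and bilinear $L^2$ bounds.

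We give a short, self-contained proof of their theorem. It applies one bounded interaction Morawetz functional to the whole solution, and sums the errors by means of two elementary inequalities for sequences. It requires no frequency envelopes, no localized density-flux identities and no dyadic case analysis. It also shows that the conservative hypothesis of the original theorem can be omitted.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For dispersive equations on the line, a cubic nonlinearity cannot be treated as a perturbation over long times, however small the initial data may be. If the data is \emph{localized} as well as \emph{small}, the long time behavior is by now well understood, see for instance \cite{HN,LS,KP,IT-NLS}. Without localization there is no decay rate to exploit. For this case Ifrim and Tataru \cite{IT1,IT-conj} put forward a conjecture, which may be phrased as follows:

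\begin{conjecture}
If a dispersive equation on the line has a cubic, defocusing nonlinearity, then smallness of the data alone guarantees that the solution is global and disperses.
\end{conjecture}

In \cite{IT1} they confirmed it for a class of semilinear Schr\"odinger flows with $L^2$ data. Our purpose is to give a much shorter proof of that theorem, with all of its conclusions.

\subsection{Cubic NLS problems on the line}
The model case is the defocusing cubic NLS, $iu_t+u_{xx}=|u|^2u$. Here the mass is conserved, so the issue is dispersion rather than existence. For $H^1$ data, global space-time bounds were obtained by Planchon and Vega \cite{PV}, see also Colliander, Grillakis and Tzirakis \cite{CGT}. For $L^2$ data they were first proved in \cite{IT1}, for the more general problem
\begin{equation}\label{nls}
iu_t+u_{xx}=C(u,\bar u,u),\qquad u(0)=\du_0 .
\end{equation}
The nonlinearity is a translation invariant trilinear form, whose symbol $c(\xi_1,\xi_2,\xi_3)$ is subject in \cite{IT1} to three conditions:
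\begin{enumerate}[label=(H\arabic*)]
\item Bounded and regular: $c$ and each of its derivatives are bounded on $\R^3$.
\item Conservative: $c(\xi,\xi,\eta)$ is real for all $\xi,\eta\in\R$.
\item Defocusing: $c(\xi,\xi,\xi)$ is real and $c(\xi,\xi,\xi)\geq c_0>0$ for all $\xi\in\R$.
\end{enumerate}
Such an equation need not have any conserved quantity.

The method of \cite{IT1} has since been extended to focusing problems on long time intervals \cite{IT2}, to quasilinear flows \cite{IT3}, to other dispersion relations \cite{IT4} and, by Ifrim, Martinez and Tataru, to negative Sobolev spaces \cite{IMT}. These works share a common plan. One builds corrected mass and momentum densities for each frequency block, pairs them into a family of interaction Morawetz functionals, and closes a bootstrap for all blocks at once using a frequency envelope. In \cite{IT1} the envelope must dominate its own maximal function, and the errors are summed through a long list of frequency configurations.

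\subsection{The main result}
We prove the main theorem of \cite{IT1} in the following form.

\begin{theorem}\label{t:main}
Assume (H1) and (H3), and let $\|\du_0\|_{L^2}\leq\epsilon\ll1$. Then \eqref{nls} has a unique global solution $u\in C(\R;L^2)$, for which we have:
\begin{enumerate}[label=(\roman*)]
\item Uniform $L^2$ bound:
\begin{equation}\label{main-L2}
\|u\|_{L^\infty_tL^2_x}\lesssim\epsilon .
\end{equation}
\item Strichartz bound:
\begin{equation}\label{main-Str}
\|u\|_{L^6_{t,x}}\lesssim\epsilon^{\frac23}.
\end{equation}
\item Bilinear Strichartz bound, uniformly in $x_0\in\R$:
\begin{equation}\label{main-bi}
\|\partial_x(u\,\bar u(\cdot+x_0))\|_{L^2_tH_x^{-\frac12}}\lesssim\epsilon^2 .
\end{equation}
\end{enumerate}
\end{theorem}

As in \cite{IT1}, uniqueness refers to an auxiliary space. Ours is defined in Section~\ref{s:local}, and contains the one used there, see Remark~\ref{r:unique}.

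The condition (H2) is not needed. It had been weakened to $\Im\nabla c(\xi,\xi,\xi)=0$ in later work, see \cite{IT-conj,IT4}, and this in turn was removed in \cite{IMT} for a smaller class of symbols, which are smooth on the dyadic scale. On the other hand, we bypass the frequency envelope bounds of \cite[Section 6]{IT1}, and we do not recover them.

The proof rests on four ideas, which we now describe together with their sources.

\medskip
\emph{1. A bounded interaction Morawetz functional.} Interaction Morawetz estimates go back to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and their bilinear and tensor product forms to \cite{PV,CGT}. In the classical one dimensional functional we replace the relative frequency $\xi-\eta$ of the two waves by $(\xi-\eta)/\la\xi-\eta\ra$. The result is bounded on $L^2$, so there is no need to localize the solution in frequency. Its derivative along the linear flow produces exactly the norm in \eqref{main-bi}. At the linear level this is a variant of an identity of Ozawa and Tsutsumi \cite{OT}.

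\medskip
\emph{2. Pointwise majorants.} From \cite{IT1} we retain the unit scale frequency decomposition, now only as a tool for estimating errors, and the uniformity of the bilinear bound under translations. We sum over frequencies at each point $(t,x)$, before integrating. Two inequalities for sequences then do the work of the envelopes and of the case analysis. One is a counting argument, and the other is of Carlson type \cite{Carlson}.

\medskip
\emph{3. Division by parity.} Following \cite{IT1}, we use a normal form correction in the spirit of the I-method \cite{I-method2}, and we read off the $L^6$ norm from the diagonal value of a six-linear symbol. Treating separated frequencies perturbatively, and splitting the rest into a flux, a correction and a null form, are devices from the later papers of that series, see \cite{IT3,IMT}. Here the splitting is performed once, directly on the derivative of the functional, and amounts to Taylor's formula for an even function.

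\medskip
\emph{4. Strichartz estimates in amalgam norms.} For the local theory we use a special case of the Wiener amalgam estimates of Cordero and Nicola \cite{CN}, whose brief proof we include. In these norms the cubic bound is Young's inequality.

\subsection{An outline of the paper}
Section~\ref{s:not} contains the notations and the two inequalities for sequences, and Section~\ref{s:local} the local theory. The Morawetz identity is derived in Section~\ref{s:Morawetz}. In Section~\ref{s:boot} we reduce the global bounds to an estimate for its source term, which is then proved in Section~\ref{s:source}. The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:global}.

\section{Notations and preliminaries}\label{s:not}

We write $D=-i\partial_x$, $\la x\ra=(1+x^2)^{1/2}$, $u^h(x)=u(x+h)$ and $C(u)=C(u,\bar u,u)$. The Fourier transform is normalized by $u(x)=\int e^{ix\xi}\hat u(\xi)\,d\xi$, and $\|u\|_{H^s}=\|\la D\ra^su\|_{L^2}$. By $C_b^\infty$ we denote the smooth functions which are bounded together with each of their derivatives. Implicit constants depend only on the constants in (H1) and (H3).

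\subsection{Lattice decompositions and majorants}
Fix an even function $0\leq\phi\in C_0^\infty(-1,1)$ with $\sum_{k\in\Z}\phi(\xi-k)=1$, and set $u_k=P_ku=\phi(D-k)u$. The kernel of $P_k$ is $e^{iks}\kappa(s)$, where
\[
\kappa(s)=\frac1{2\pi}\int\phi(\xi)\cos(s\xi)\,d\xi .
\]
This is a real Schwartz function with $\int\kappa=\phi(0)=1$, and $\kappa\gtrsim1$ on $[-1,1]$. We define
\[
u_k^*=w*|u_k|,\qquad w(x)=\la x\ra^{-2}.
\]
These majorants satisfy
\begin{equation}\label{slow}
u_k^*(x)\leq2\la x-y\ra^2u_k^*(y),\qquad\|u_k^*\|_{L^p}\lesssim\|u_k\|_{L^p},\quad1\leq p\leq\infty .
\end{equation}

\subsection{Multilinear forms and symbols}\label{s:multi}
The multilinear form with symbol $q$ is
\[
Q(u,\bar u,u,\dots)(x)=\int e^{ix(\xi_1-\xi_2+\xi_3-\cdots)}q(\xi_1,\xi_2,\xi_3,\dots)\,\hat u(\xi_1)\ol{\hat u(\xi_2)}\hat u(\xi_3)\cdots\,d\xi .
\]
Let $q\in C_b^\infty$. If the inputs are $u_{k_1},\bar u_{k_2},\dots$, we may multiply $q$ by a unit scale bump function centered at $(k_1,k_2,\dots)$. Taking the Fourier transform of the product, we get
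\[
Q(u_{k_1},\bar u_{k_2},\dots)(x)=\int K(s)\,u_{k_1}(x+s_1)\bar u_{k_2}(x+s_2)\cdots\,ds,\qquad|K(s)|\lesssim\prod_jw(s_j),
\]
uniformly in the $k_j$. This yields two rules.
\begin{enumerate}[label=(R\arabic*)]
\item We have $|Q(u_{k_1},\bar u_{k_2},\dots)|\lesssim u_{k_1}^*u_{k_2}^*\cdots$ pointwise. In particular $|u_k|\lesssim u_k^*$.
\item If $q$ is multiplied by $\xi_j-\xi_{j+1}$, then the same bound holds with $u^*_{k_j}u^*_{k_{j+1}}$ replaced by $n_{k_jk_{j+1}}$, where
\[
n_{kl}(x)=\iint w(s)w(s')\,\big|\partial_x\big(u_k(x+s)\bar u_l(x+s')\big)\big|\,ds\,ds' .
\]
This may be used for several disjoint pairs of inputs at once.
\end{enumerate}
The rules apply equally if the inputs come from different functions, or if some of them are evaluated at a second point $y$. For example, (R1) for the symbol $\phi(\xi_1-\xi_2+\xi_3-k)\,c$ gives
\begin{equation}\label{C-point}
|P_kC(u,\bar v,z)|\lesssim\sum_{|k_1-k_2+k_3-k|\leq4}u^*_{k_1}v^*_{k_2}z^*_{k_3}.
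\end{equation}

\subsection{Two inequalities for sequences}
To a nonnegative sequence $f\in\ell^2(\Z)$ we associate
\begin{equation}\label{mu-delta}
\mu=\sum_kf_k^2,\qquad\delta=\sum_{|k-l|\geq3}|k-l|f_k^2f_l^2,\qquad F_k=\sum_{|k_1-k_2+k_3-k|\leq4}f_{k_1}f_{k_2}f_{k_3}.
\end{equation}
Later $\mu$ will be a mass density, $\delta$ will be controlled by the bilinear norm, and $F_k$ will majorize the nonlinearity.

\begin{lemma}\label{l:seq}
Let $\mathcal T$ be the set of quadruples of integers with $|k_1-k_2+k_3-k_4|\leq5$ and with diameter at least $25$. Then
\begin{gather}
\sum_{\mathcal T}f_{k_1}f_{k_2}f_{k_3}f_{k_4}\lesssim\delta,\label{seq1}\\
\mu^{\frac12}\|F\|_{\ell^2}\lesssim\mu^{\frac12}\|f\|_{\ell^{6/5}}^3\lesssim\mu^2+\delta.\label{seq2}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{seq1} we may assume by symmetry that $d:=|k_1-k_2|\geq|k_1-k_4|$. The diameter is then at most $2d+5$. Hence $d\geq10$ and $|k_3-k_4|\geq d/2$. Once $(k_1,k_2)$ is fixed, there are $O(|k_1-k_2|)$ choices for $(k_3,k_4)$. Once $(k_3,k_4)$ is fixed, there are $O(|k_3-k_4|)$ choices for $(k_1,k_2)$. It remains to bound each summand by $f_{k_1}^2f_{k_2}^2+f_{k_3}^2f_{k_4}^2$.

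The first bound in \eqref{seq2} is Young's inequality. For the second, assume that $\mu>0$ and $\delta<\infty$, and let $L=2+\delta/\mu^2$. Since $\sum_{k,l}|k-l|f_k^2f_l^2\leq L\mu^2$, there is an $l$ for which $\sum_k|k-l|f_k^2\leq L\mu$. By H\"older's inequality,
\[
\|f\|_{\ell^{6/5}}\leq\Big(\sum_k(L+|k-l|)f_k^2\Big)^{\frac12}\Big(\sum_k(L+|k-l|)^{-\frac32}\Big)^{\frac13}\lesssim(L\mu)^{\frac12}L^{-\frac16}.
\]
Thus $\mu^{1/2}\|f\|^3_{\ell^{6/5}}\lesssim L\mu^2=2\mu^2+\delta$.
\end{proof}

\section{Local well-posedness}\label{s:local}

On a bounded time interval we measure solutions and source terms in the norms
\[
\|u\|_X=\|(u_k)\|_{L^4_{t,x}\ell^{4/3}_k},\qquad\|G\|_Y=\|(G_k)\|_{L^{4/3}_{t,x}\ell^4_k},
\]
where the sum in $k$ is taken first. By a solution to \eqref{nls} we mean a distributional solution which belongs to $C_tL^2_x\cap X$ on compact time intervals. We call it \emph{regular} if it also belongs to $C_tH^2_x\cap C^1_tL^2_x$.

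\begin{theorem}\label{t:local}
Solutions to \eqref{nls} are unique. For data which is small in $L^2$ a solution exists on $[0,1]$, satisfies $\|u\|_{L^\infty L^2\cap X}\lesssim\|\du_0\|_{L^2}$, and is a Lipschitz function of $\du_0$ in these norms. It is regular if in addition $\du_0\in H^2$.
\end{theorem}

This follows from a linear and a cubic estimate.

\begin{lemma}\label{l:local}
On $[0,T]$ with $T\leq1$, the solution to $iu_t+u_{xx}=G$, $u(0)=\du_0$ is continuous in $L^2$ and satisfies
\begin{equation}\label{lin}
\|u\|_{L^\infty L^2\cap X}\lesssim\|\du_0\|_{L^2}+\|G\|_Y .
\end{equation}
Moreover, for any $u,v,z\in X$ we have
\begin{equation}\label{cubic}
\|C(u,\bar v,z)\|_Y\lesssim\|u\|_X\|v\|_X\|z\|_X .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_{k,t}$ be the kernel of $(P_{k-1}+P_k+P_{k+1})e^{it\partial_x^2}$, where $0<|t|\leq1$. Shifting the frequency by $k$ we see that $|K_{k,t}(x)|\lesssim w(x-2kt)$, and therefore $\sum_k|K_{k,t}(x)|\lesssim|t|^{-1}$. So the map $(H_k)\mapsto(K_{k,t}*H_k)$ on sequences of functions has norm $O(|t|^{-1})$ from $L^1_x\ell^\infty$ to $L^\infty_x\ell^1$. It has norm $O(1)$ on $L^2_x\ell^2$. By interpolation,
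\[
\|(e^{it\partial_x^2}G_k)\|_{L^4_x\ell^{4/3}}\lesssim|t|^{-\frac12}\|(G_k)\|_{L^{4/3}_x\ell^4}.
\]
The Hardy--Littlewood--Sobolev inequality now bounds $\int e^{i(t-s)\partial_x^2}G(s)\,ds$ in $X$ by $\|G\|_Y$, with or without the restriction $s<t$.

The norms of $X$ and $Y$ are dual to each other up to constants. This follows from H\"older's inequality, since $P_lP_k$ vanishes for $|k-l|>1$ and has kernel $O(w)$ otherwise. Expanding the square, we obtain $\|\int_Je^{-is\partial_x^2}G\,ds\|_{L^2}^2\lesssim\|1_JG\|_Y^2$ for each subinterval $J$. This gives the $C_tL^2_x$ bound, and by duality also $\|e^{it\partial_x^2}\du_0\|_X\lesssim\|\du_0\|_{L^2}$. Thus \eqref{lin} is proved.

By Minkowski's inequality we have $\|(u_k^*)\|_{L^4\ell^{4/3}}\lesssim\|u\|_X$. Then \eqref{cubic} follows from \eqref{C-point}, Young's inequality $\ell^{4/3}*\ell^{4/3}*\ell^{4/3}\subset\ell^4$, and H\"older's inequality in $(t,x)$. The same argument shows that $\sum C(u_{k_1},\bar v_{k_2},z_{k_3})$ converges in $Y$, which defines $C$ on $X$.
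\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Existence and Lipschitz dependence follow from Lemma~\ref{l:local} by the contraction principle. The difference of two solutions with the same data satisfies
\[
\|u-\tilde u\|_X\lesssim(\|u\|_X+\|\tilde u\|_X)^2\|u-\tilde u\|_X .
\]
This gives uniqueness, as the $X$ norms are small on short intervals.

If $\du_0\in H^2$, then Lemma~\ref{l:local} and the Leibniz rule show that the first, and then the second, $x$ derivatives of the Picard iterates stay bounded in $X$. Hence $\partial_x^2C(u)\in Y$ and $u\in C_tH^2_x$. Finally $u\in C^1_tL^2_x$, because $\|C(u,\bar v,z)\|_{L^2}\lesssim\|\hat u\|_{L^1}\|\hat v\|_{L^1}\|z\|_{L^2}$.
\end{proof}

\begin{remark}\label{r:unique}
Since $\|f\|_{\ell^{4/3}}^4\leq\|f\|_{\ell^2}\|f\|_{\ell^{6/5}}^3$, the bound \eqref{seq2} with $f_k=|u_k|$ gives
\[
\|u\|_X^4\lesssim\sum_{k,l}\la k-l\ra\|u_ku_l\|_{L^2_{t,x}}^2 .
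\]
The right hand side is finite on the wave packet space in which uniqueness is proved in \cite[Section 3]{IT1}, by the bilinear bound given there. So that space is contained in ours. This remark is not used below.
\end{remark}

\section{The interaction Morawetz identity}\label{s:Morawetz}

Let $u,v$ be regular solutions, and let $W=u\otimes\bar v$, that is, $W(x,y)=u(x)\bar v(y)$. We treat in parallel two choices of a weight $\theta$ and a symbol $a$:
\[
\text{\emph{the mass case:} }\ \theta=a=1,\qquad\text{\emph{the Morawetz case:} }\ \theta=\sgn,\quad a(\xi)=\frac{\xi}{\la\xi\ra}.
\]
The operators $\theta=\theta(x-y)$ and $A=a(D_x+D_y)$ are commuting self-adjoint contractions on $L^2(\R^2)$. With $\la U,V\ra=\iint U\ol V\,dx\,dy$, we define the interaction functional and its source term by
\[
\bI(u,v)=\la W,\theta AW\ra,\qquad\bN(u,v)=2\Im\la C(u)\otimes\bar v,\theta AW\ra .
\]
Then
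\begin{equation}\label{I-bound}
|\bI(u,v)|\leq\|u\|_{L^2}^2\|v\|_{L^2}^2 .
\end{equation}

\begin{lemma}
In the mass case we have
\begin{equation}\label{id-mass}
\frac d{dt}\|u\|_{L^2}^4=2\bN(u,u),
\end{equation}
and in the Morawetz case we have
\begin{equation}\label{id-Mor}
\frac d{dt}\bI(u,v)=4\|\partial_x(u\bar v)\|_{H^{-\frac12}}^2+\bN(u,v)+\bN(v,u).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $z=(x+y)/2$, $h=x-y$ we have $i(\partial_x^2-\partial_y^2)=-2D_z\partial_h$, so
\[
W_t=-2D_z\partial_hW-iC(u)\otimes\bar v+iu\otimes\ol{C(v)} .
\]
We insert this in $d\bI/dt=2\Re\la W_t,\theta AW\ra$. The first term contributes
\[
-2\int\theta(h)\,\partial_h\la D_za(D_z)W,W\ra_{L^2_z}\,dh .
\]
This is zero in the mass case. In the Morawetz case it equals $4\|\partial_x(u\bar v)\|^2_{H^{-1/2}}$, since $W|_{h=0}=u\bar v$ and $\xi a(\xi)=\xi^2/\la\xi\ra$.

The second term contributes $\bN(u,v)$. The antiunitary map $U(x,y)\mapsto\ol{U(y,x)}$ commutes with $\theta A$, because $\theta$ and $a$ are real and have the same parity. Applying it, we see that the third term contributes $\bN(v,u)$.
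\end{proof}

\section{The bootstrap argument}\label{s:boot}

For a regular solution on $[0,T]$ we keep track of three numbers,
\[
M=\|u\|^2_{L^\infty_tL^2_x},\qquad S=\sum_k\|u_k\|^6_{L^6_{t,x}},\qquad B=\sup_{h\in\R}\|\partial_x(u\,\ol{u^h})\|^2_{L^2_tH^{-\frac12}_x}.
\]
They are finite, since $S\lesssim TM^3$ by Bernstein's inequality and $B\lesssim T\|u\|_{L^\infty H^1}^4$. Our a priori bound is as follows.

\begin{theorem}\label{t:boot}
There are constants $M_0>0$ and $K_0\geq1$, independent of $T$, so that every regular solution on $[0,T]$ with $M\leq M_0$ satisfies
\[
M^2+S+B\leq K_0^4\|\du_0\|_{L^2}^4 .
\]
\end{theorem}

We deduce it from the following estimates, which are proved in the next section.

\begin{proposition}\label{p:source}
Let $u$ be a regular solution on $[0,T]$ with $M\leq1$, and set
\[
E=M^{\frac12}(M^2+S+B).
\]
In the mass case we have
\begin{equation}\label{N-mass}
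\int_0^T\bN(u,u)\,dt=O(E).
\end{equation}
In the Morawetz case we have
\begin{align}
\int_0^T\bN(u,u^{x_0})\,dt&=O(S+E)\quad\text{uniformly in }x_0\in\R,\label{N-trans}\\
\int_0^T\bN(u,u)\,dt&=\tilde S+O(E)\quad\text{for some }\tilde S\approx S.\label{N-pos}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:boot}]
By \eqref{id-mass} and \eqref{N-mass}, applied on each $[0,t]\subset[0,T]$,
\[
M^2\leq\|\du_0\|_{L^2}^4+O(E).
\]
Next we integrate \eqref{id-Mor} with $v=u$ and discard the nonnegative quartic term. By \eqref{I-bound} and \eqref{N-pos},
\[
S\lesssim M^2+E .
\]
Finally we integrate \eqref{id-Mor} with $v=u^{x_0}$, which is also a solution. Since $\bN(u^{x_0},u)=\bN(u,u^{-x_0})$, the bound \eqref{N-trans} applies to both source terms, and gives
\[
B\lesssim M^2+S+E .
\]
Together these yield $M^2+S+B\lesssim\|\du_0\|_{L^2}^4+E$. For small $M_0$ the last term is absorbed on the left.
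\end{proof}

Now let $\du_0\in H^2$ with $\|\du_0\|_{L^2}\leq\epsilon\ll1$. Suppose that a regular solution exists on $[0,T]$, $T\geq0$, and that $\|u(t)\|_{L^2}\leq K_0\epsilon$ there. Theorem~\ref{t:local} extends it to $[0,T+1]$ with $M\lesssim K_0^2\epsilon^2$, so that $M\leq M_0$. Theorem~\ref{t:boot} then restores the bound $K_0\epsilon$ on $[0,T+1]$. By induction the solution exists on $[0,\infty)$, and there
\begin{equation}\label{global-reg}
M^2+S+B\lesssim\epsilon^4 .
\end{equation}

\section{The source term bounds}\label{s:source}

In this section we prove Proposition~\ref{p:source}. We fix $x_0$, and set
\[
v=u^{x_0},\qquad f_k=u_k^*+v_k^*,\qquad n^2=\sum_{k,l}\la k-l\ra^{-1}n_{kl}^2 .
\]
The quantities $\mu$, $\delta$ and $F_k$ in \eqref{mu-delta} are now functions of $(t,x)$. By \eqref{C-point} we have
\begin{equation}\label{C-F}
|P_kC(u)|+|P_kC(v)|\lesssim F_k .
\end{equation}
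All space-time norms are taken over $[0,T]\times\R$, and no constant depends on $T$ or $x_0$.

\subsection{Spatial and space-time bounds for the majorants}

\begin{lemma}\label{l:major}
At each time we have
\begin{equation}\label{fixed-time}
\|\mu\|_{L^1_x}+\|\mu\|_{L^\infty_x}\lesssim M,\qquad\|\delta\|_{L^2_x}\lesssim\|\delta\|_{L^1_x}.
\end{equation}
In addition,
\begin{gather}
\|n\|_{L^2_{t,x}}^2+\|\delta\|_{L^1_{t,x}}\lesssim B,\label{delta-B}\\
\|\mu\|_{L^3_{t,x}}^3\lesssim S+MB,\qquad B^{\frac12}\|\mu^2\|_{L^2_{t,x}}\lesssim E.\label{mu-S}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{slow} we have $\|\mu\|_{L^1}\lesssim M$. Also by \eqref{slow}, both $\mu$ and $\delta$ vary by at most a bounded factor on unit intervals, so their $L^1$ norms control their $L^\infty$ norms. This proves \eqref{fixed-time}.

For \eqref{delta-B} we write
\[
\partial_x(u_k\ol{u_l^h})=\iint e^{iks-ils'}G(s,s')\,ds\,ds',\qquad G(s,s')=\kappa(s)\kappa(s')\,\partial_x(u^{-s}\ol{u^{h-s'}}).
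\]
The function $G$ takes values in the Hilbert space $L^2_tH^{-1/2}_x$, with norm at most $|\kappa(s)\kappa(s')|B^{1/2}$. Its $2\pi$-periodization in $(s,s')$ therefore has norm $O(B^{1/2})$ everywhere, and the above integrals are the Fourier coefficients of this periodization. The product $u_k\ol{u_l^h}$ has frequencies within distance $2$ of $k-l$. So Bessel's inequality gives, uniformly in $h$,
\[
\sum_{|k-l|\geq3}|k-l|\,\|u_k\ol{u_l^h}\|^2_{L^2_{t,x}}\lesssim\sum_{k,l}\la k-l\ra^{-1}\|\partial_x(u_k\ol{u_l^h})\|^2_{L^2_{t,x}}\lesssim B .
\]
Now $f_kf_l$ and $n_{kl}$ are integrals of $|u_k^s\ol{u_l^{s'}}|$ and of $|\partial_x(u_k^s\ol{u_l^{s'}})|$, respectively, against measures in $(s,s')$ which have mass $O(1)$ and do not depend on $k,l$. Hence \eqref{delta-B} follows by Minkowski's inequality.

Finally, we have the pointwise bound
\[
\mu^2\leq\delta+5\sum_kf_k^4\leq\delta+5\mu^{\frac12}\Big(\sum_kf_k^6\Big)^{\frac12},
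\]
which implies that $\mu^3\lesssim\mu\delta+\sum_kf_k^6$. Integrating, we get the first bound in \eqref{mu-S}. The second follows from it, as $\mu^4\lesssim M\mu^3$.
\end{proof}

\subsection{Smoothing the weight}
We split
\[
\theta=\omega+r,\qquad\omega=\kappa*\theta,
\]
and correspondingly $\bN(u,v)=\bN_\omega+\bN_r$. The weight $\omega$ is real and bounded, with Fourier support in $[-1,1]$. In the mass case $\omega=1$ and $r=0$. In the Morawetz case $\omega'=2\kappa$ and $|r(h)|\lesssim\la h\ra^{-6}$. We claim that
\begin{equation}\label{N-r}
\int_0^T|\bN_r|\,dt\lesssim E .
\end{equation}

Indeed, in the Morawetz case the Cauchy--Schwarz inequality gives $|\bN_r|\leq2\nu_1\nu_2$, where
\[
\nu_1^2=\iint|r(x-y)|\,|C(u)(x)|^2|v(y)|^2\,dx\,dy,\qquad\nu_2^2=\int|r(h)|\,\|a(D)(u\,\ol{v^{-h}})\|_{L^2_x}^2\,dh .
\]
Since $|a(\xi)|\leq\min\{1,|\xi|\la\xi\ra^{-1/2}\}$, we have
\[
\|\nu_2\|_{L^\infty_t}\lesssim M,\qquad\|\nu_2\|_{L^2_t}\lesssim B^{\frac12}.
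\]
To bound $\nu_1$, we note that for fixed $y$ the functions $\kappa(\cdot-y)v_k$ have boundedly overlapping Fourier supports. Then \eqref{slow} gives
\[
\|v\|^2_{L^2(y-1,y+1)}\lesssim\|\kappa(\cdot-y)v\|_{L^2}^2\lesssim\sum_k\|\kappa(\cdot-y)v_k\|_{L^2}^2\lesssim\mu(y).
\]
In the same way, \eqref{C-F} gives $\|C(u)\|_{L^2(x-1,x+1)}\lesssim\|F(x)\|_{\ell^2}$. Using $\mu(y)\lesssim\la x-y\ra^4\mu(x)$ and then \eqref{seq2}, we obtain
\[
\nu_1^2\lesssim\iint\la x-y\ra^{-6}\|F(x)\|^2_{\ell^2}\,\mu(y)\,dx\,dy\lesssim\int\mu\|F\|_{\ell^2}^2\,dx\lesssim\int(\mu^2+\delta)^2\,dx .
\]
Thus $\nu_1\lesssim\|\mu^2\|_{L^2_x}+\|\delta\|_{L^1_x}$, and by Lemma~\ref{l:major}
\[
\int_0^T\nu_1\nu_2\,dt\lesssim B^{\frac12}\|\mu^2\|_{L^2_{t,x}}+M\|\delta\|_{L^1_{t,x}}\lesssim E .
\]
This proves \eqref{N-r}.

\subsection{The division of the symbol}
It remains to study $\bN_\omega$. Given a symbol $q(\xi_1,\dots,\xi_6)$, we let
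\[
\Lambda_\omega[q]=\iint\omega(x-y)\,Q(x,y)\,dx\,dy,
\]
where $Q$ has inputs $u,\bar u,u,\bar u$ at $x$ and $v,\bar v$ at $y$:
\[
Q(x,y)=\int e^{ix(\xi_1-\xi_2+\xi_3-\xi_4)+iy(\xi_5-\xi_6)}\,q\ \hat u(\xi_1)\ol{\hat u(\xi_2)}\hat u(\xi_3)\ol{\hat u(\xi_4)}\hat v(\xi_5)\ol{\hat v(\xi_6)}\,d\xi .
\]
From the definition of $\bN$ we have
\begin{equation}\label{m-def}
\bN_\omega=-i\Lambda_\omega[m],\qquad m=c(\xi_1,\xi_2,\xi_3)\,a(\xi_4-\xi_5)-\ol{c(\xi_2,\xi_1,\xi_4)}\,a(\xi_3-\xi_6).
\end{equation}

We always estimate $\Lambda_\omega[q]$ by expanding the inputs into unit pieces with indices $k_1,\dots,k_6$. Our symbols and their derivatives will grow at most linearly. Since $\sum_k\la k\ra\|u_k\|_{L^2}\lesssim\|u\|_{H^2}$, the expansion of $Q$ then converges absolutely in $L^1(\R^2)$, uniformly on $[0,T]$. So the integrations by parts below may be done term by term.

Because of the Fourier support of $\omega$, only terms with $|k_1-k_2+k_3-k_4|\leq5$ and $|k_5-k_6|\leq3$ contribute. For $q\in C_b^\infty$ we apply (R1), and bound the $y$ integral by $\|\mu\|_{L^1}\lesssim M$. This gives
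\begin{equation}\label{Lambda}
|\Lambda_\omega[q]|\lesssim M\int\sum_{|k_1-k_2+k_3-k_4|\leq5}f_{k_1}f_{k_2}f_{k_3}f_{k_4}\,dx,
\end{equation}
where the sum may be restricted to the indices allowed by the support of $q$.

\subsubsection{Coordinates}
Since the weight depends only on $x-y$, the functional $\Lambda_\omega[q]$ depends only on the restriction of $q$ to the hyperplane
\[
\Gamma=\{\xi_1-\xi_2+\xi_3-\xi_4+\xi_5-\xi_6=0\}.
\]
From now on we define symbols on $\Gamma$, and extend them to be constant in the normal direction when using (R1) and (R2). We parametrize $\Gamma$ by $(\sigma,p_1,p_2,\xi,\eta)$, where
\[
\xi_{1,3}=\xi+\frac\sigma4\pm p_1,\qquad\xi_{2,4}=\xi-\frac\sigma4\pm p_2,\qquad\xi_{5,6}=\eta\mp\frac\sigma2 .
\]
There are three factors which we can exploit:
\begin{equation}\label{factors}
\begin{aligned}
\sigma&=\xi_1-\xi_2+\xi_3-\xi_4,\\
\Omega&:=\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2+\xi_5^2-\xi_6^2=2(p_1^2-p_2^2)+2\sigma(\xi-\eta),\\
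\Pi&:=(\xi_1-\xi_2)(\xi_3-\xi_4)=\tfrac14\sigma^2-(p_1-p_2)^2 .
\end{aligned}
\end{equation}
They correspond to an $x$ derivative, to a time derivative, and to a product of two null forms.

\subsubsection{Parity}
Changing the sign of $p_1$ or of $p_2$ interchanges two identical inputs, and leaves $\Lambda_\omega$ unchanged. We may therefore replace $m$ by its average over these sign changes. Then $m\in C_b^\infty$ is even in $p_1$ and in $p_2$, and its values at $p_1=p_2=0$ are the same as before. It vanishes when $\sigma=p_1=p_2=0$, because $c(\xi,\xi,\xi)$ is real. By Taylor's formula,
\[
m=\sigma m_0+p_1^2m_1+p_2^2m_2,
\]
where, suppressing the variables $\xi,\eta$,
\begin{gather*}
m_0=\int_0^1(\partial_\sigma m)(s\sigma,p_1,p_2)\,ds,\\
m_1=\int_0^1(1-s)(\partial_{p_1}^2m)(0,sp_1,p_2)\,ds,\qquad m_2=\int_0^1(1-s)(\partial_{p_2}^2m)(0,0,sp_2)\,ds .
\end{gather*}
These three symbols belong to $C_b^\infty$, and are even in $p_1$ and in $p_2$. In view of \eqref{factors}, we can rewrite the expansion as
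\begin{equation}\label{division}
m=\sigma g+\Omega b-\Pi\tilde b+2p_1p_2\tilde b,
\end{equation}
with
\[
b=\frac{m_1-m_2}4,\qquad\tilde b=\frac{m_1+m_2}2,\qquad g=m_0-2(\xi-\eta)b+\frac\sigma4\tilde b .
\]

In the Morawetz case we need the value of $g$ on the diagonal $\xi_1=\dots=\xi_6$, where $g=\partial_\sigma m$. For $p_1=p_2=0$ and $\eta=\xi$ we have $\xi_4-\xi_5=\sigma/4$ and $\xi_3-\xi_6=-\sigma/4$. Since $a(0)=0$ and $a'(0)=1$, it follows from \eqref{m-def} that
\begin{equation}\label{trace}
g=\tfrac12\,c(\xi,\xi,\xi)\qquad\text{when }\xi_1=\dots=\xi_6=\xi .
\end{equation}

\subsubsection{The decomposition}
We use \eqref{division} only when the first four frequencies are close to each other. Let $\chi=\chi(\sigma,p_1,p_2)\in C_0^\infty(\R^3)$ be radial, and equal to $1$ whenever $\{\xi_1,\dots,\xi_4\}$ has diameter at most $30$. The symbol $p_1p_2\chi\tilde b$ is odd in $p_1$, so it does not contribute. We arrive at
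\begin{equation}\label{four}
\bN_\omega=-i\Lambda_\omega[(1-\chi)m]+i\Lambda_\omega[\Pi\chi\tilde b]-i\Lambda_\omega[\Omega\chi b]-i\Lambda_\omega[\sigma\chi g].
\end{equation}
In the last three terms, the indices $k_1,\dots,k_4$ are within distance $O(1)$ of each other.

\subsection{The perturbative terms}
Here we show that, in both the mass and the Morawetz case, the first three terms in \eqref{four} have time integral $O(E)$.

\subsubsection{The transversal term}
For the symbol $(1-\chi)m$, the sum in \eqref{Lambda} is restricted to $\mathcal T$. By \eqref{seq1} and \eqref{delta-B},
\[
\int_0^T|\Lambda_\omega[(1-\chi)m]|\,dt\lesssim M\|\delta\|_{L^1_{t,x}}\lesssim MB\leq E .
\]

\subsubsection{The null term}
For the symbol $\Pi\chi\tilde b$, the rule (R2) allows us to replace the summand in \eqref{Lambda} by $n_{k_1k_2}n_{k_3k_4}$. As the four indices are close, the sum is $O(n^2)$. Hence
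\[
\int_0^T|\Lambda_\omega[\Pi\chi\tilde b]|\,dt\lesssim M\|n\|^2_{L^2_{t,x}}\lesssim MB\leq E .
\]

\subsubsection{The normal form term}
By the equation \eqref{nls},
\[
-i\Lambda_\omega[\Omega\chi b]=\frac d{dt}\Lambda_\omega[\chi b]-R,
\]
where $R$ is the sum of the six terms obtained from $\Lambda_\omega[\chi b]$ by replacing one input $u$ or $v$ with $-iC(u)$ or $-iC(v)$. The boundary terms are controlled by \eqref{Lambda}:
\[
|\Lambda_\omega[\chi b]|\lesssim M\int\mu^2\,dx\lesssim M^3\leq E .
\]
The terms in $R$ are eight-linear, with symbols in $C_b^\infty$. We estimate them using (R1) as before, the only change being that one factor $f_k$ becomes $F_k$. Depending on whether this factor is at $x$ or at $y$, we get the two terms in
\[
|R|\lesssim M\int\mu^{\frac32}\|F\|_{\ell^2}\,dx+\int\mu^2\,dx\int\mu^{\frac12}\|F\|_{\ell^2}\,dy .
\]
Now we use \eqref{seq2}, \eqref{fixed-time} and the inequality $(\int\mu^2)^2\leq\int\mu\int\mu^3$, to obtain
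\[
|R|\lesssim M\int\mu^3\,dx+M^2\int\delta\,dx .
\]
By Lemma~\ref{l:major}, $\int_0^T|R|\,dt\lesssim MS+M^2B\leq E$.

\subsection{The flux term}
Integrating by parts in $x$, the last term in \eqref{four} becomes
\[
-i\Lambda_\omega[\sigma\chi g]=\Lambda_{\omega'}[\chi g].
\]
In the mass case $\omega'=0$, and \eqref{N-mass} is proved.

In the Morawetz case $\omega'=2\kappa$. Carrying out the $y$ integration, we get
\[
\Lambda_{\omega'}[\chi g]=\Lambda[\lambda],\qquad\lambda=2\phi(\sigma)\chi g,\qquad\text{where }\ \Lambda[q]:=\int Q(x,x)\,dx .
\]
Here $\lambda$ and its derivatives are $O(\la\xi_1-\xi_5\ra)$. On its support $\xi_1,\dots,\xi_4$ are within distance $O(1)$ of each other, and so are $\xi_5,\xi_6$. Using a smooth cutoff in $\xi_1-\xi_5$ at a large fixed scale, we split $\lambda=\lambda^{far}+\lambda^{near}$.

\medskip
\emph{A. Separated frequencies.} In $\Lambda[\lambda^{far}]$ the distances $|k_1-k_5|$ and $|k_2-k_6|$ are comparable, and both are at least $3$. Either of the pairs $(k_1,k_5)$, $(k_2,k_6)$ determines all six indices up to $O(1)$ choices. By (R1) and $f_{k_3}f_{k_4}\leq\mu$, the integrand is bounded by a constant times
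\[
\mu\sum|k_1-k_5|\,(f_{k_1}^2f_{k_5}^2+f_{k_2}^2f_{k_6}^2)\lesssim\mu\delta .
\]
Its space-time integral is $O(MB)=O(E)$.

\medskip
\emph{B. Nearby frequencies.} The symbol $\lambda^{near}$ belongs to $C_b^\infty$, and is supported within a bounded distance of the diagonal. By (R1) and \eqref{mu-S},
\[
\int_0^T|\Lambda[\lambda^{near}]|\,dt\lesssim\|\mu\|^3_{L^3_{t,x}}\lesssim S+E .
\]
This completes the proof of \eqref{N-trans}.

\medskip
\emph{C. Positivity.} Finally let $v=u$. By \eqref{trace}, $\lambda^{near}$ equals $c(\xi,\xi,\xi)$ on the diagonal. The same is true for the symbol
\[
\lambda^+=\sum_k\prod_{j=1}^6\psi(\xi_j)\phi(\xi_j-k),\qquad\psi(\xi)=\left(\frac{c(\xi,\xi,\xi)}{\sum_k\phi(\xi-k)^6}\right)^{\frac16}.
\]
By (H1) and the defocusing condition (H3), both $\psi$ and $1/\psi$ belong to $C_b^\infty$. Hence, by (R1) with a single input,
\[
\tilde S:=\int_0^T\Lambda[\lambda^+]\,dt=\sum_k\|\psi(D)u_k\|^6_{L^6_{t,x}}\approx S .
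\]
The difference $\lambda^{near}-\lambda^+$ belongs to $C_b^\infty$, is supported near the diagonal, and vanishes on it. The functions $\xi_j-\xi_{j+1}$ for $1\leq j\leq4$, together with $\xi_5$, are coordinates on $\Gamma$. So Taylor's formula gives
\[
\lambda^{near}-\lambda^+=\sum_{j=1}^4(\xi_j-\xi_{j+1})\lambda_j,\qquad\lambda_j\in C_b^\infty .
\]
After multiplication by a cutoff, we may assume that the $\lambda_j$ are also supported near the diagonal. Then (R2) and Lemma~\ref{l:major} yield
\[
\int_0^T|\Lambda[\lambda^{near}-\lambda^+]|\,dt\lesssim\|n\mu^2\|_{L^1_{t,x}}\lesssim B^{\frac12}\|\mu^2\|_{L^2_{t,x}}\lesssim E .
\]
This proves \eqref{N-pos}, and with it Proposition~\ref{p:source}. \qed

\section{Global bilinear and Strichartz estimates}\label{s:global}

We can now conclude the proof of Theorem~\ref{t:main}. It suffices to consider $t\geq0$. Indeed, $\bar u(-t,x)$ solves \eqref{nls} with the symbol $\ol{c(-\xi_1,-\xi_2,-\xi_3)}$, which also satisfies (H1) and (H3).

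\medskip
\emph{A. Regular solutions.} If $\du_0\in H^2$, then the solution is global and satisfies \eqref{global-reg}, which contains \eqref{main-L2} and \eqref{main-bi}. To prove \eqref{main-Str} we split
\[
|u|^2=P_0|u|^2+\rho .
\]
By (R1), the first term satisfies
\[
\big|P_0|u|^2\big|\lesssim\sum_{|k-l|\leq3}u_k^*u_l^*\lesssim\mu .
\]
For the second we have $\|\rho\|_{L^1_x}\lesssim M$ and, since $\phi(0)=1$, also $\||D|^{1/2}\rho\|_{L^2_x}\lesssim\|\partial_x|u|^2\|_{H^{-1/2}_x}$. We apply the Hausdorff--Young inequality, and then H\"older's inequality separately for $|\xi|\leq L$ and $|\xi|>L$:
\[
\|\rho\|_{L^3_x}\lesssim\|\hat\rho\|_{L^{3/2}}\lesssim L^{\frac23}M+L^{-\frac13}\|\partial_x|u|^2\|_{H^{-\frac12}_x}.
\]
Optimizing in $L>0$ gives $\|\rho\|^3_{L^3_x}\lesssim M\|\partial_x|u|^2\|^2_{H^{-1/2}_x}$. Integrating in time and using \eqref{mu-S} and \eqref{global-reg}, we conclude that
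\[
\|u\|^6_{L^6_{t,x}}\lesssim\|\mu\|^3_{L^3_{t,x}}+MB\lesssim S+MB\lesssim\epsilon^4 .
\]

\medskip
\emph{B. Rough solutions.} For general $\du_0$ we choose $H^2$ data, of $L^2$ norm at most $\epsilon$, which converge to $\du_0$ in $L^2$. The corresponding solutions $u^{(j)}$ remain of size $O(\epsilon)$ in $L^2$. Hence the Lipschitz bound in Theorem~\ref{t:local} can be iterated on successive unit intervals, and shows that they converge in $C_tL^2_x\cap X$ on each $[0,T]$. By \eqref{cubic} the limit $u$ is a solution, and by Theorem~\ref{t:local} it is the only one.

The bounds \eqref{main-L2} and \eqref{main-Str} pass to the limit by weak lower semicontinuity of the norms. So does \eqref{main-bi}, because the products $u^{(j)}\bar u^{(j)}(\cdot+x_0)$ converge in $C([0,T];L^1)$. This proves Theorem~\ref{t:main}. \qed

\end{document}
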